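\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2.5cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\sn}{\operatorname{sn}}

\title[A scalar proof of the shifted reciprocal-sum inequality]
{A scalar proof of the sharp shifted reciprocal-sum inequality for Neumann eigenvalues on space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
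Let $\Om$ be a bounded Lipschitz open set in $\Hyp^n$, $\R^n$ or $\Sph^n$, other than the whole sphere, and let $B_R$ be a geodesic ball with half its volume. Chen and Yang proved that the Neumann eigenvalues satisfy
\[
    \sum_{j=2}^{n+1}\frac1{\mu_j(\Om)}\geq\frac{n}{\mu_1(B_R)},
\]
with equality exactly for two disjoint equal balls. We give a short, self-contained proof that treats the three geometries together. The trial functions come from one parity count, and the estimate comes from the sign of one scalar function. The proof gives a stronger inequality, in which an explicit positive constant is added to every denominator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M=\M^n_\kappa$, $n\geq2$, stand for $\Hyp^n$, $\R^n$ or $\Sph^n$ according as the curvature $\kappa$ is $-1$, $0$ or $1$. On a bounded Lipschitz open set $\Om\subset\M$, the Neumann problem
\[
    -\Delta u=\mu u\quad\text{in }\Om,\qquad \partial_\nu u=0\quad\text{on }\partial\Om
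\]
has eigenvalues $0=\mu_0(\Om)\leq\mu_1(\Om)\leq\cdots$, repeated according to multiplicity. The set $\Om$ may be disconnected, and we put $1/0=+\infty$.

\subsection{The Szeg\H{o}--Weinberger and Ashbaugh--Benguria inequalities}
By the theorems of Szeg\H{o} \cite{Sze54} and Weinberger \cite{Wei56}, the ball has the largest $\mu_1$ among Euclidean domains of given volume. The same is true in hyperbolic space and in a hemisphere; see \cite{AB95}. Ashbaugh and Benguria \cite{AB93} conjectured that the ball also minimizes $\sum_{j=1}^n1/\mu_j$. Xia and Wang \cite{XW23} obtained the version with $n-1$ terms by estimating the trial functions one at a time. He, Li and Tang \cite{HLT26} proved the conjecture by comparing the full mass and energy matrices of the trial space, and You and Zhang \cite{YZ26} extended the result to curved space forms.

\subsection{From two-ball bounds to the Chen--Yang theorem}
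For $\mu_2$ the extremal set is a pair of equal balls. This was shown by Girouard, Nadirashvili and Polterovich \cite{GNP09} for simply connected planar domains, where the pair occurs as a limit, by Bucur and Henrot \cite{BH19} in $\R^n$, by Freitas and Laugesen \cite{FL22} in $\Hyp^n$, and by Bucur, Martinet and Nahon \cite{BMN25} in $\Sph^n$. All these papers fold trial functions, an idea going back to Nadirashvili \cite{Nad02}. Bucur, Martinet and Nahon also found the sharp bound for $\sum_{j=2}^{n}1/\mu_j$ and asked whether the sum can be continued to $j=n+1$.

Chen and Yang \cite{CY26} answered this question in all three geometries. For $\kappa\leq0$ their choice of fold rests on the existence, uniqueness and continuity of a center of mass, and on a degree theorem of Petrides \cite{Pet14}. For $\kappa=1$ it rests on the main topological theorem of \cite{BMN25}. They then prove two matrix comparisons for a folded density, and finish with a trace form of the Ritz principle and the matrix inequality of \cite{HLT26}.

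\subsection{Main result}
We prove their theorem without these tools.

\begin{theorem}[Chen--Yang]\label{thm:main}
Let $\Om\subset\M^n_\kappa$, $n\geq2$, be a nonempty bounded Lipschitz open set, with $|\Om|<|\Sph^n|$ if $\kappa=1$. If $B_R$ is a geodesic ball of radius $R$ and volume $|\Om|/2$, then
\begin{equation}\label{eq:main}
    \sum_{j=2}^{n+1}\frac1{\mu_j(\Om)}\geq\frac n{\mu_1(B_R)}=\frac n{\mu_2(B_R\sqcup B_R)}.
\end{equation}
The sets attaining equality are precisely the unions of two disjoint geodesic balls of radius $R$.
\end{theorem}

Write $\sn r=\sinh r,\ r,\ \sin r$ for $\kappa=-1,0,1$. The argument leads directly to the following statement, which implies Theorem~\ref{thm:main} through the identity \eqref{eq:identity}.

\begin{theorem}\label{thm:resolvent}
With the same hypotheses and $\sigma=1/\sn^2R$,
\begin{equation}\label{eq:resolvent}
    \sum_{j=2}^{n+1}\frac1{\mu_j(\Om)+\sigma}\geq\frac n{\mu_1(B_R)+\sigma},
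\end{equation}
and the equality cases are the same.
\end{theorem}

There are two steps. First, the $2n$ orthogonality conditions on the folded trial functions form a section of a vector bundle. Another section of this bundle, given by polynomials, has exactly one zero, so the first section has a zero by parity. Second, each trial function gives a scalar inequality with an error term. After the $j$th inequality is divided by $\mu_j+\sigma$, the errors add up to zero. Apart from basic spectral theory and elliptic regularity, we quote only the form of the first eigenfunctions of a ball and the approximation and transversality theorems of differential topology.

\begin{remark}[Sources of the ideas]
The trial functions are those of \cite{Wei56,AB95}, folded as in \cite{BH19,FL22,BMN25} and ordered as in \cite{AB93,XW23,BMN25}. The reflection symmetry in Section~\ref{sec:fold} was exploited by Petrides \cite{Pet14}. Karpukhin and Stern \cite[Lemma~4.2]{KS24} and Kim \cite{Kim25} found the fold and the center simultaneously in conformal problems, and Vinokurov \cite{Vin26} did so in $\R^n$. Counting symmetric pairs of zeros along a homotopy is the method of \cite{BMN25}. Our error terms are the diagonal entries of the trace-free matrix of \cite{HLT26,CY26}, and the function \eqref{eq:w} is a combination of the integrands in their two matrix comparisons. The use of interior regularity in the equality case is taken from \cite{CY26}. What is added here is a single bundle and model section serving all three curvatures, and the weights $1/(\mu_j+\sigma)$, which make the matrices unnecessary.
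\end{remark}

Section~\ref{sec:notation} fixes coordinates and describes the radial field, and Section~\ref{sec:tools} contains two standard lemmas. The fold is chosen in Section~\ref{sec:fold}. The inequalities are proved in Section~\ref{sec:proof} and their equality cases in Section~\ref{sec:equality}.

\section{Space-form coordinates and the radial field}\label{sec:notation}

Write points of $\R\times\R^n$ as $x=(x_0,x')$. We use the standard model of $\M$ as the component of
\[
    \{x:\ x_0^2+\kappa|x'|^2=1\}
\]
containing $o=(1,0)$. Its tangent spaces are the linear subspaces
\[
    T_z\M=\{y\in\R^{n+1}:\ z_0y_0+\kappa\,z'\cdot y'=0\},
\]
and $\langle\cdot,\cdot\rangle$ denotes the Riemannian metric. The group $O(n)$ acts isometrically on the variable $x'$, and the totally geodesic hypersurfaces are cut out by linear hyperplanes. Polar coordinates about $z\in\M$ are given by $x=(\sn' r)z+(\sn r)\theta$, where $r=d(z,x)$ and $\theta\in T_z\M$ is a unit vector. In these coordinates the metric is $dr^2+\sn^2r\,d\theta^2$. Integrals are taken with respect to Riemannian volume.

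Put $\mu_j=\mu_j(\Om)$ and $\lambda=\mu_1(B_R)$, and note that $R<\pi/2$ if $\kappa=1$. It is classical (see \cite{Wei56,AB95}) that the $\lambda$-eigenspace of $B_R$ consists of the functions $g(r)\langle\theta,\xi\rangle$, with $\xi$ a tangent vector at the center. Here $g$ is smooth on $[0,R]$, positive on $(0,R]$, and
\begin{equation}\label{eq:ode}
    (\sn^{n-1}g')'=\Big(\frac{n-1}{\sn^2}-\lambda\Big)\sn^{n-1}g,\qquad g(0)=g'(R)=0.
\end{equation}
We normalize $g(R)=1$ and recall the proof of two known properties.

\begin{lemma}\label{lem:radial}
We have $g'>0$ on $[0,R)$ and $g^2/\sn^2>\sigma$ on $(0,R)$.
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:ode} is strictly decreasing and $\sn^{n-1}g'$ vanishes at $0$ and $R$. Hence $\sn^{n-1}g'$ first increases and then decreases, and so is positive on $(0,R)$. For $h=g/\sn$, the equation reads
\[
    (\sn^{n+1}h')'=(n\kappa-\lambda)\sn^{n+1}h.
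\]
The right side has constant sign, while $\sn^{n+1}h'=\sn^{n-1}(g'\sn-g\sn')$ is zero at $0$ and negative at $R$. Thus $h'<0$ on $(0,R]$. It follows that $h>h(R)=\sqrt\sigma$ on $(0,R)$ and that $g'(0)=h(0+)>0$.
\end{proof}

If $\kappa\leq0$, extend $g$ by $1$ on $[R,\infty)$. If $\kappa=1$, extend it by $1$ on $[R,\pi/2]$ and then by $g(\pi-r)=g(r)$. In polar coordinates about $z$, define
\[
    \G_z(x)=g(r)\theta\in T_z\M.
\]
This field is continuous in $(z,x)$ and Lipschitz in $x$, and
\begin{equation}\label{eq:G-sym}
\begin{aligned}
    &\G_{Az}(Ax)=A\,\G_z(x)&&\text{for }A\in O(n),\\
    &\G_{-z}(x)=\G_z(x)=-\G_z(-x)&&\text{if }\kappa=1.
\end{aligned}
\end{equation}
These are identities in $\R^{n+1}$, where $T_z\Sph^n$ and $T_{-z}\Sph^n$ are the same subspace. For a unit vector $\xi\in T_z\M$, the functions $f_\xi=\langle\G_z,\xi\rangle$ and $t_\xi=\langle\theta,\xi\rangle^2\in[0,1]$ satisfy
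\begin{equation}\label{eq:f}
    f_\xi^2=g^2t_\xi,\qquad |\nabla f_\xi|^2=(g')^2t_\xi+\frac{g^2}{\sn^2}(1-t_\xi).
\end{equation}

\section{Variational and topological tools}\label{sec:tools}

Fix an orthonormal basis $u_0,u_1,\dots$ of $L^2(\Om)$ consisting of Neumann eigenfunctions for $\mu_0,\mu_1,\dots$, with $u_0$ a positive constant.

\begin{lemma}\label{lem:basis}
Let $\xi\mapsto P_\xi$ be a linear map from an $n$-dimensional Euclidean space to $H^1(\Om)$, with every $P_\xi$ orthogonal to $u_0$ and $u_1$ in $L^2(\Om)$. There is an orthonormal basis $\xi_2,\dots,\xi_{n+1}$ such that
\[
    e_j:=\int_\Om\big(|\nabla P_{\xi_j}|^2-\mu_jP_{\xi_j}^2\big)\geq0,\qquad j=2,\dots,n+1.
\]
If $e_j=0$, then $P_{\xi_j}$ is smooth in $\Om$.
\end{lemma}

\begin{proof}
Choose unit vectors $\xi_{n+1},\xi_n,\dots,\xi_2$ in this order, requiring that $\xi_j\perp\xi_k$ for $k>j$ and $P_{\xi_j}\perp u_k$ for $2\leq k<j$. At each step these are $n-1$ linear conditions, so the choice is possible. Then $P_{\xi_j}=\sum_{k\geq j}c_ku_k$ and $e_j=\sum_{k\geq j}(\mu_k-\mu_j)c_k^2\geq0$. If $e_j=0$, then $P_{\xi_j}$ lies in the eigenspace of $\mu_j$ and is therefore smooth.
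\end{proof}

The next lemma is the homotopy invariance of intersection numbers modulo $2$.

\begin{lemma}\label{lem:parity}
Let $V$ and $W$ be continuous sections of a smooth vector bundle of rank $m$ over an $m$-manifold $X$ without boundary. Suppose that
\begin{enumerate}
    \item[(i)] $W$ has exactly one zero $p$, is smooth near $p$, and has invertible derivative at $p$;
    \item[(ii)] one compact subset of $X$ contains the zeros of $(1-s)W+sV$ for all $s\in[0,1]$.
\end{enumerate}
Then $V$ has a zero.
\end{lemma}

\begin{proof}
Suppose not. Regard the homotopy in (ii), reparametrized to equal $W$ for small $s$, as a section over $X\times[0,1]$. Approximate it by a smooth section transverse to the zero section, leaving it unchanged near $(p,0)$; see \cite[Chapters~2 and~3]{Hir76}. If the approximation is fine enough, its zero set is compact and meets $X\times\{0,1\}$ only at $(p,0)$. This set is a compact one-dimensional manifold with exactly one boundary point, which is impossible.
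\end{proof}

\section{One folding construction for all space forms}\label{sec:fold}

For a closed geodesic half-space $H\subset\M$, let $\tau_H$ be the reflection in $\partial H$. The \emph{fold} $F_H:\M\to H$ is the identity on $H$ and equals $\tau_H$ elsewhere. It is $1$-Lipschitz, and isometric on each side of $\partial H$. When $\kappa\leq0$ we also allow $H=\M$, whose fold is the identity.

\begin{proposition}\label{prop:fold}
There are a fold $F=F_H$ and a point $z\in\M$ such that
\[
    \int_\Om(\G_z\circ F)\,u_0=\int_\Om(\G_z\circ F)\,u_1=0.
\]
\end{proposition}

\begin{proof}
\emph{The folds.} For $v$ in the closed unit ball $D\subset\R^n$, let $F_v$ be the fold onto
\[
    H_v=\{x\in\M:\ v\cdot x'\leq(1-|v|)x_0\}\ni o.
\]
We have $H_v=\M$ when $\kappa=0$, $v=0$ and when $\kappa=-1$, $|v|\leq1/2$; in these cases the defining inequality is strict at every $x$. For all other $v$, the set $H_v$ is a half-space whose reflection varies continuously with $v$. Hence $F_v(x)$ is continuous in $(v,x)$, and the maps
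\[
    V_k(v,z)=\int_\Om(\G_z\circ F_v)\,u_k\in T_z\M,\qquad k=0,1,
\]
are continuous on $D\times\M$. If $|v|=1$, then $H_v$ and $H_{-v}$ are exchanged by the reflection $\tau_v\in O(n)$ in $v^\perp$, so $F_{-v}=\tau_vF_v$. By \eqref{eq:G-sym},
\begin{equation}\label{eq:V-sym}
\begin{aligned}
    V_k(-v,\tau_vz)&=\tau_vV_k(v,z)&&\text{if }|v|=1,\\
    V_k(v,-z)&=V_k(v,z)&&\text{if }\kappa=1.
\end{aligned}
\end{equation}

\emph{The bundle.} Let $Y=\M$ if $\kappa\leq0$, and $Y=\Sph^n/\{\pm1\}$ if $\kappa=1$. The subspaces $T_z\M\oplus T_z\M\subset\R^{2n+2}$ form a vector bundle over $D\times Y$. Glue the boundary of $D\times Y$ to itself by the fixed-point-free involution $(v,z)\mapsto(-v,\tau_vz)$, and glue the corresponding fibers by $\tau_v\oplus\tau_v$. Using a collar, we obtain a smooth bundle of rank $2n$ over a $2n$-manifold $X$ without boundary. The relations \eqref{eq:V-sym} say precisely that $V=(V_0,V_1)$ defines a continuous section of this bundle.

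\emph{The model section.} Put
\[
    W_0(v,z)=o-z_0z,\qquad W_1(v,z)=(0,v)-\kappa\,(v\cdot z')\,z.
\]
Both vectors lie in $T_z\M$ and are even in $z$, and $W_k(Av,Az)=AW_k(v,z)$ for $A\in O(n)$. Since $\tau_vv=-v$, they satisfy \eqref{eq:V-sym}, so $W=(W_0,W_1)$ is also a continuous section. Now $W_0=0$ only at $z=\pm o$, where $W_1=(0,v)$. Thus the only zero of $W$ in $X$ is $(v,z)=(0,o)$. Near this point, in the coordinates $(v,z')$ and the trivialization $y\mapsto y'$ of $T_z\M$, the linear part of $W$ is $(-z',v)$. This verifies (i) of Lemma~\ref{lem:parity}.

\emph{Compactness.} If $\kappa=1$, then $X$ is compact. If $\kappa\leq0$, choose a ball $B_\rho(o)\supset\Om$. Each $F_v$ is $1$-Lipschitz and fixes $o$, so $F_v(\Om)\subset B_\rho(o)$. Suppose $d(o,z)\geq\rho$. For $y\in B_\rho(o)$ we have $d(o,y)<d(o,z)$, so the angle at $z$ of the triangle $ozy$ is less than $\pi/2$ by the law of cosines. The nonzero vector $W_0$ points from $z$ towards $o$, whence $\langle\G_z(y),W_0\rangle>0$. As $u_0>0$, this gives $\langle V_0,W_0\rangle>0$, so $(1-s)W_0+sV_0\neq0$ for $s\in[0,1]$. Thus (ii) holds as well, and $V$ has a zero.
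\end{proof}

\section{Proof of the inequalities}\label{sec:proof}

Fix $H$, $F$ and $z$ as in Proposition~\ref{prop:fold}, and use polar coordinates about $z$. Set
\[
    B=B_R(z),\qquad
    \B=\begin{cases}B,&\kappa\leq0,\\ B\cup(-B),&\kappa=1,\end{cases}
    \qquad U=F^{-1}(\B).
\]
Apply Lemma~\ref{lem:basis} to $P_\xi=\langle\G_z\circ F,\xi\rangle$, $\xi\in T_z\M$. For the resulting basis write $f_j=f_{\xi_j}$ and $t_j=t_{\xi_j}$. Since $F$ is piecewise isometric and the basis is orthonormal,
\begin{equation}\label{eq:e}
    e_j=\int_\Om\big(|\nabla f_j|^2-\mu_jf_j^2\big)\circ F\geq0,\qquad\sum_{j=2}^{n+1}t_j=1\quad\text{a.e.}
\end{equation}

\subsection{Scalar transplantation}
Consider the bounded function
\begin{equation}\label{eq:w}
    w_j=|\nabla f_j|^2-\mu_jf_j^2+(\mu_j+\sigma)t_j-\sigma.
\end{equation}

\begin{proposition}\label{prop:transplant}
We have $\int_\Om w_j\circ F\leq2\int_Bw_j$. If equality holds, then $H\neq\M$ and $\Om$ differs from $U$ by a null set.
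\end{proposition}

\begin{proof}
By \eqref{eq:f},
\[
    w_j=\big((g')^2+\mu_j(1-g^2)\big)\,t_j+\Big(\frac{g^2}{\sn^2}-\sigma\Big)(1-t_j).
\]
On the sphere this function is even. For $0<r<R$ both coefficients are positive by Lemma~\ref{lem:radial}, so $w_j>0$ a.e.\ in $\B$. Outside $\overline\B$ we have $g=1$ and $\sn r>\sn R$, so $w_j=(1/\sn^2r-\sigma)(1-t_j)<0$ a.e.\ there. Therefore
\[
    \int_\Om w_j\circ F\leq\int_Uw_j\circ F\leq2\int_{\B\cap H}w_j\leq2\int_Bw_j.
\]
The first inequality follows from these signs, and is strict unless $\Om=U$ up to a null set. The second is an equality if $H$ is a half-space and is strict if $H=\M$. The third is clear for $\kappa\leq0$. For $\kappa=1$ it is an equality, because the antipodal map preserves $w_j$ and exchanges $\B\cap H$ with $\B\setminus H$ up to a null set.
\end{proof}

\subsection{Completion of the proof}
By rotational symmetry, $2\int_Bt_j=|\Om|/n$, and the number $a=2\int_Bf_j^2>0$ does not depend on $j$. Also $\int_B|\nabla f_j|^2=\lambda\int_Bf_j^2$. Integrating \eqref{eq:w} gives
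\begin{align*}
    \int_\Om w_j\circ F&=e_j+(\mu_j+\sigma)\int_\Om t_j\circ F-\sigma|\Om|,\\
    2\int_Bw_j&=a(\lambda-\mu_j)+(\mu_j+\sigma)\frac{|\Om|}n-\sigma|\Om|.
\end{align*}
After division by $\mu_j+\sigma$, Proposition~\ref{prop:transplant} becomes
\begin{equation}\label{eq:one}
    \frac{e_j}{\mu_j+\sigma}+\int_\Om\Big(t_j\circ F-\frac1n\Big)\leq a\,\frac{\lambda-\mu_j}{\mu_j+\sigma}.
\end{equation}
Sum over $j$. The integrals cancel by \eqref{eq:e}, leaving
\begin{equation}\label{eq:sum}
    0\leq\sum_{j=2}^{n+1}\frac{e_j}{\mu_j+\sigma}\leq a(\lambda+\sigma)\bigg(\sum_{j=2}^{n+1}\frac1{\mu_j+\sigma}-\frac n{\lambda+\sigma}\bigg).
\end{equation}
This proves \eqref{eq:resolvent}.

If $\mu_2=0$, the inequality in \eqref{eq:main} holds strictly. Otherwise, sum the identity
\begin{equation}\label{eq:identity}
    \frac1\mu-\frac1\lambda=\frac{(\lambda+\sigma)^2}{\lambda^2}\Big(\frac1{\mu+\sigma}-\frac1{\lambda+\sigma}\Big)+\frac{\sigma(\lambda-\mu)^2}{\lambda^2\mu(\mu+\sigma)}
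\end{equation}
over $\mu=\mu_2,\dots,\mu_{n+1}$. The last term is nonnegative. Hence \eqref{eq:resolvent} implies the inequality in \eqref{eq:main}, and equality there forces equality in \eqref{eq:resolvent}.

\section{Equality and rigidity}\label{sec:equality}

The spectrum of two disjoint balls of radius $R$ is that of $B_R$ with all multiplicities doubled. Thus $\mu_0=\mu_1=0$ and $\mu_2=\dots=\mu_{2n+1}=\lambda$. This shows that $\mu_2(B_R\sqcup B_R)=\lambda$ and that such a pair attains equality in both theorems.

For the converse it suffices to assume equality in \eqref{eq:resolvent}. By \eqref{eq:sum}, every $e_j$ vanishes and every inequality \eqref{eq:one} is an equality. Lemma~\ref{lem:basis} shows that the continuous map $\G_z\circ F$ is smooth in $\Om$. Proposition~\ref{prop:transplant} shows that $H$ is a half-space and that the open sets $\Om$ and $U$ differ by a null set, so they have the same closure. A Lipschitz open set is the interior of its closure, and hence
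\begin{equation}\label{eq:closure}
    \Om=\operatorname{int}\overline U\supset U.
\end{equation}

We claim that $\partial H$ does not meet $\B$. A point $y\in\B\cap\partial H$ would lie in $U\subset\Om$. The map $\G_z\circ F$ is smooth near $y$ and invariant under $\tau_H$, so its derivative normal to $\partial H$ vanishes at $y$. It agrees with $\G_z$ on $H$, so $d\G_z(y)$ is singular. On the other hand, \eqref{eq:f}, Lemma~\ref{lem:radial} and \eqref{eq:G-sym} give $\nabla f_\xi\neq0$ throughout $\B$ for every unit vector $\xi$; at a center, $|\nabla f_\xi|=g'(0)$. Thus $d\G_z(y)$ is invertible, a contradiction.

Each ball of $\B$ therefore lies on one side of $\partial H$, and exactly one of them, say $B'$, lies in $H$. For $\kappa\leq0$ this is because $U\neq\varnothing$, and for $\kappa=1$ because the antipodal map exchanges the two sides. Consequently $U=B'\sqcup\tau_H(B')$. The closures of these two balls share at most one point, so $\operatorname{int}\overline U=U$. By \eqref{eq:closure},
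\[
    \Om=B'\sqcup\tau_H(B').
\]
Theorems~\ref{thm:main} and~\ref{thm:resolvent} are proved.\qed

\end{document}
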